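\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\M{{\cal M}}
\def\P{{\cal P}}
\def\tr{\operatorname{tr}}
\def\lmax{\lambda_{\max}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{Approximating positive 2-local Hamiltonians\\ beyond the product-state barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a classical randomized polynomial-time algorithm that, for an
arbitrary sum $H$ of positive semidefinite two-qubit terms, finds a state
of energy at least $0.54\,\lmax(H)$. Product states cannot guarantee a
ratio above $1/2$, and the best published algorithm for this problem has
ratio $0.387$. Our output is a tensor product of one- and two-qubit
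states. The proof uses a monogamy inequality for maximally entangled
pairs and a Gaussian rounding adapted to the one-qubit marginals. It also
shows that for every $n$-qubit state $\rho$ there is a mixture $\omega$
of such tensor products with $\omega_{ij}\succeq0.54\,\rho_{ij}$ for all
pairs of qubits simultaneously.
\end{abstract}

\section{Introduction}

\subsection{General setting}

A {\it positive $2$-local Hamiltonian} on $n\ge2$ qubits is an operator
\beq\label{ham}
H=\sum_e H_e,\qquad H_e\succeq0,
\eeq
where $e$ runs over the pairs of qubits and $H_e$ is a $4\times4$ matrix
acting on the pair $e$. Weights and positive one-qubit terms are included
in the $H_e$, and nothing is assumed about the interaction graph.
Maximizing the energy of $H$ is the {\it Max $2$-Local Hamiltonian
problem}. It is QMA-hard, and for diagonal terms it becomes the general
Boolean Max 2-CSP. An algorithm has {\it ratio} $\alpha$ if it produces a
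description of a state of energy at least $\alpha\lmax(H)$.

Gharibian and Kempe \cite{GK} proved, nonconstructively, that some product
state always has energy at least $\frac12\lmax(H)$. The constant is sharp:
no product state has fidelity above $1/2$ with a singlet. The first
efficient algorithm to improve on the trivial ratio $1/4$ is due to
Hallgren, Lee, and Parekh \cite{HLP} and has ratio $0.328$. Parekh and
Thompson \cite{PT1} raised this to $0.387$, which is, to our knowledge,
the best published ratio for the general problem.

The barrier $1/2$ has been passed for special interactions. Anshu, Gosset,
and Morenz \cite{AGM} asked whether efficient algorithms can profit from
entangled states, and obtained the ratio $0.531$ for Quantum Max Cut,
where every term is a multiple of the singlet projector. Among the many
later results for that problem, we mention those of Lee and Parekh
\cite{LP} and of Bakshi, Basu, Kothari, and Li \cite{BBKL}, which combine
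product states with singlets placed on a matching. Jorquera, Kolla,
Kordonowy, Sandhu, and Wayland \cite{JKKSW} obtained the ratio $0.595$ for
arbitrary maximally entangled projectors. In all these cases the terms are
{\it strictly quadratic}: their Pauli expansions have no one-qubit part,
so the one-qubit marginals of the optimal state can be ignored. Parekh and
Thompson \cite{PT2} conjectured that the guarantees for Quantum Max Cut
carry over to all positive $2$-local Hamiltonians. In particular, a ratio
above $1/2$ should be attainable in general. This last statement is what
we prove.

\subsection{Main results}

Call a tensor product of one- and two-qubit states a {\it dimer state}.
Our main result, Theorem~\ref{th:alg}, is a classical randomized
polynomial-time algorithm that, for every Hamiltonian~\eqref{ham}, finds a
pure dimer state $\psi$ with
$$
\langle\psi,H\psi\rangle\ge0.54\,\lmax(H).
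$$

It follows from a statement in which no Hamiltonian appears. In
Section~\ref{relax} we define {\it admissible systems} of two-qubit
states $\rho_e$. They include the marginals of all $n$-qubit states, and
one can optimize over them efficiently. Theorem~\ref{th:dom} associates
with each admissible system an explicit mixture $\omega$ of dimer states
such that
\beq\label{intro}
\omega_e\succeq0.541\,\rho_e\qquad\text{for all pairs }e.
\eeq
For strictly quadratic terms, a variant of the construction gives the
constant $0.604$ (Proposition~\ref{prop:quad}).

As in \cite{AGM,LP,JKKSW}, the state $\omega$ has one component coming
from a Gaussian rounding and another coming from a matching. The main new
point is the treatment of the one-qubit marginals. Each component
multiplies all Bloch vectors by a fixed constant, and we choose the
mixture so that the resulting constant equals the desired ratio $\alpha$.
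Then $\omega_e-\alpha\rho_e$ has no one-qubit part, so its positivity can
be tested on maximally entangled vectors alone. An estimate for Gaussian
vectors with an arbitrary cross-covariance matrix
(Proposition~\ref{prop:gauss}) reduces this test to an elementary
inequality in three real variables. No step relies on numerical
optimization.

\subsection{Notation}

We write $x_+=\max(x,0)$, and $\langle M,T\rangle=\tr(M^{\top}T)$ for real
matrices. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices.
For $a,b\in\R^3$ and a real $3\times3$ matrix $T$, put
$D(a)=\frac12(I+a\cdot\sigma)$ and
$$
D(a,b,T)=\frac14\Big(I+a\cdot\sigma\otimes I+I\otimes b\cdot\sigma
+\sum_{p,q}T_{pq}\,\sigma_p\otimes\sigma_q\Big).
$$
The operator $D(a)$ is a state exactly when $|a|\le1$, and
$D(a)\otimes D(b)=D(a,b,ab^{\top})$. Conjugation by a one-qubit unitary
acts on the corresponding copy of $\R^3$ by a rotation. The singlet
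projector is $D(0,0,-I)$. Hence the projectors onto maximally entangled
vectors are the operators
$$
\Phi_M=D(0,0,M),\qquad M\in\M=\{-O:O\in SO(3)\},
$$
and
\beq\label{pairing}
4\tr\big(\Phi_M D(a,b,T)\big)=1+\langle M,T\rangle.
\eeq

An operator $\beta I+\sum T_{pq}\sigma_p\otimes\sigma_q$ with real
coefficients will be called {\it even}. Two rotations make $T$ diagonal,
after which the Bell basis is an eigenbasis. This gives the following
standard fact.

\smallskip\noindent
{\bf (E)} {\it An even operator has an orthonormal eigenbasis of maximally
entangled vectors. In particular, its extreme eigenvalues are the extreme
values of its expectations in the states $\Phi_M$, $M\in\M$.}
\smallskip

Finally, $\P_n$ is the convex hull of the indicator vectors of the
matchings in the complete graph on $\{1,\ldots,n\}$. By Edmonds' theorem
\cite{Edmonds}, $\P_n$ consists of the nonnegative vectors $(t_e)$ such
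that
\beq\label{edmonds}
\sum_{e\ni i}t_e\le1\ \text{ for all }i,\qquad
\sum_{e\subset U}t_e\le\frac{|U|-1}2\ \text{ for all $U$ of odd size}.
\eeq

\section{Monogamy and admissible systems}\label{relax}

For singlet projectors, the next proposition follows from a bound
conjectured by Apte, Parekh, and Sud \cite{APS} and proved in \cite{BBKL}.
We need a different maximally entangled projector on each edge. Our proof
is an adaptation of the induction in \cite{BBKL}: it splits off one
maximally entangled pair and passes to the remaining $n-2$ qubits.

\begin{proposition}\label{prop:match}
Let $G$ be a set of pairs of qubits, and let $\nu(G)$ be the largest size
of a matching in $G$. For each $e\in G$, let $\Phi_e$ be the projector onto
a maximally entangled vector of the pair $e$, tensored with the identity.
Then
$$
\sum_{e\in G}(2\Phi_e-I)\preceq\nu(G)\,I.
$$
\end{proposition}

\begin{proof}
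If $e$ and $f$ have exactly one qubit in common, then
$\Phi_e\Phi_f\Phi_e=\frac14\Phi_e$, because $\Phi_e\sigma_p\Phi_e=0$ for
each Pauli matrix acting on that qubit. Thus $\|\Phi_f\Phi_e\|=\frac12$.

We use induction on $|G|$, the empty case being trivial. Let $A$ be the
sum in question, $\theta$ its largest eigenvalue, and $\psi$ a
corresponding eigenvector. Choose $e\in G$ maximizing $\|\Phi_e\psi\|$ and
put $u=\Phi_e\psi$. If $u=0$, then $\theta=-|G|$ and we are done.
Otherwise we estimate the terms of
$$
\theta\|u\|^2=\langle u,A\psi\rangle
=\sum_{f\in G}\operatorname{Re}\langle u,(2\Phi_f-I)\psi\rangle.
$$
The term $f=e$ equals $\|u\|^2$. If $|e\cap f|=1$, the term is at most
$$
2\|\Phi_f\Phi_eu\|\,\|\Phi_f\psi\|-\|u\|^2\le0,
$$
by the choice of $e$. Let $G'$ consist of the pairs in $G$ disjoint from
$e$, and let $A'$ be the corresponding sum. Since $A'$ commutes with
$\Phi_e$, these pairs contribute
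$$
\langle u,A'u\rangle\le\nu(G')\|u\|^2\le(\nu(G)-1)\|u\|^2.
$$
Hence $\theta\le\nu(G)$.
\end{proof}

\begin{definition}\label{def:adm}
An {\em admissible system} consists of vectors $a_i\in\R^3$, real
$3\times3$ matrices $T_{ij}=T_{ji}^{\top}$ with $T_{ii}=I$, and numbers
$t_{ij}=t_{ji}$ for $i\ne j$, satisfying the following conditions:
\begin{itemize}
\item[\rm(A1)] $\rho_{ij}=D(a_i,a_j,T_{ij})$ is a state for all $i\ne j$;
\item[\rm(A2)] the $3n\times3n$ matrix $\Sigma$ with blocks
$\Sigma_{ij}=T_{ij}-a_ia_j^{\top}$ is positive semidefinite;
\item[\rm(A3)] $t\in\P_n$, and $\langle M,T_{ij}\rangle\le1+2t_{ij}$ for all
$i\ne j$ and $M\in\M$.
\end{itemize}
\end{definition}

Conditions (A1) and (A2) are the usual constraints on marginals and second
moments; see \cite{PT1}.

\begin{proposition}\label{prop:adm}
The two-qubit marginals of any $n$-qubit state $\rho$ form an admissible
system, with $t_e=(2F_e-1)_+$, where $F_e=\max_{M\in\M}\tr(\Phi_M\rho_e)$.
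\end{proposition}

\begin{proof}
Condition (A1) is clear. For $\xi=(\xi_i)\in\R^{3n}$, the number
$\xi^{\top}\Sigma\xi$ is the variance of the observable
$\sum_i\xi_i\cdot\sigma^{(i)}$ in the state $\rho$, which gives (A2). The
inequality in (A3) follows from~\eqref{pairing}. Given a set $G$ of pairs,
apply Proposition~\ref{prop:match} to those $e\in G$ with $t_e>0$, using
projectors that attain $F_e$. Taking the expectation in $\rho$, we obtain
$\sum_{e\in G}t_e\le\nu(G)$. This includes all the
inequalities~\eqref{edmonds}.
\end{proof}

We also need a relation between the Bloch vectors of a two-qubit state and
its fidelity with a maximally entangled vector.

\begin{proposition}\label{prop:bias}
Let $D(a,b,T)$ be a state and $M\in\M$. Put $x=\langle M,T\rangle$ and
$g=\langle M,T-ab^{\top}\rangle$. Then $-1\le x\le3$ and
\beq\label{range}
x-1\le g\le x+\frac{(3-x)^2}{16}.
\eeq
\end{proposition}

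\begin{proof}
The range of $x$ follows from~\eqref{pairing}. After a rotation of the
second qubit we may assume that $M=-I$, so that $\Phi_M$ is the singlet
projector and $g=x+a\cdot b\ge x-1$. For a unit vector $v$, the operator
$v\cdot\sigma\otimes I+I\otimes v\cdot\sigma$ has norm $2$ and annihilates
the singlet. Hence it is at most $2(I-\Phi_M)$. Taking expectations gives
$|a+b|\le(3-x)/2$, and it remains to use $a\cdot b\le|a+b|^2/4$.
\end{proof}

\medskip\noindent{\bf Example 1.}
For a mixture of the singlet and the state $|00\rangle$, and $M=-I$, the
upper bound in~\eqref{range} is attained. These states are the critical
case of the estimate in Section~\ref{main}.

\section{Gaussian rounding with prescribed Bloch vectors}\label{gauss}

Rounding by normalized Gaussian vectors goes back to Goemans and
Williamson \cite{GW}. Its higher-rank version is due to Bri\"et, de
Oliveira Filho, and Vallentin \cite{BOV}, and was applied to qubits by
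Gharibian and Parekh \cite{GP}. The singular value decomposition and the
Hermite expansion used below follow \cite{PT1}. We need a bound that is
uniform over all cross-covariance matrices and all test contractions. Put
\beq\label{deff}
c=\frac8{9\pi}=0.28294\ldots,\qquad
f(g)=\begin{cases}
cg,&g\ge1,\\
c-\frac13(1-g),&g\le1.
\end{cases}
\eeq

\begin{proposition}\label{prop:gauss}
Let $z,z'$ be jointly Gaussian vectors, each standard in $\R^3$. Put
$R=\E\,zz'^{\top}$, $u=z/|z|$, and $u'=z'/|z'|$. Then for every real
$3\times3$ matrix $N$ of operator norm at most $1$,
$$
\langle N,\E\,uu'^{\top}\rangle\ge f(\langle N,R\rangle).
$$
\end{proposition}

\begin{proof}
Applying orthogonal maps to $z$ and $z'$, and changing $N$ accordingly, we
may assume that $R=\operatorname{diag}(r_1,r_2,r_3)$ with $0\le r_p\le1$.
Expand $u_1=\sum_{k}h_kH_k(z)$ in the orthonormal Hermite polynomials
indexed by $k=(k_1,k_2,k_3)$. Only indices with $k_1$ odd and $k_2,k_3$
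even occur, and $\sum h_k^2=\E u_1^2=\frac13$. Let $m=\E|z|=\sqrt{8/\pi}$.
The radius $|z|$ is independent of $u$, and $\E|z|^3=4m$,
$\E u_1^4=\frac15$, $\E u_1^2u_2^2=\frac1{15}$. Therefore
$$
h_{100}=\frac m3,\qquad
h_{300}=\frac{4m/5-m}{\sqrt6},\qquad
h_{120}=h_{102}=\frac{4m/15-m/3}{\sqrt2}.
$$
The squares of these numbers are $c$, $3c/50$, and $c/50$. Since
$\E H_k(z)H_l(z')=\delta_{kl}\prod_p r_p^{k_p}$, the matrix
$\E\,uu'^{\top}$ is diagonal, with entries $\varkappa_pr_p$, where
$c\le\varkappa_p\le\frac13$ and
\beq\label{kappa}
\varkappa_p=c+\frac c{50}\big(|r|^2+2r_p^2\big)+\eta_p,\qquad
0\le\eta_p\le\frac13-\frac{11c}{10}<\frac{4c}{50}.
\eeq
The last inequality holds because $1.18\,c>0.3338$. Put $y_p=r_pN_{pp}$.
It suffices to show that for {\it any} real numbers $y_p$ with
$|y_p|\le r_p$,
\beq\label{scalar}
\sum_p\varkappa_py_p\ge f(g),\qquad\text{where }g=y_1+y_2+y_3.
\eeq

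First let $g\ge1$. If no $y_p$ is negative, then~\eqref{scalar} is clear.
Otherwise exactly one is negative, say $y_3=-w$, and $y_1+y_2\ge1+w$. Then
$$
r_1^2+r_2^2\ge\frac{(1+w)^2}2\ge2w,\qquad
2(r_1^2y_1+r_2^2y_2)\ge2(y_1^3+y_2^3)\ge\frac{(1+w)^3}2\ge2w(1+w).
$$
Consequently,
$$
B:=|r|^2g+2\sum_pr_p^2y_p\ge4w+2w^2+r_3^2(1-2w)\ge4w,
$$
since $2w^2+r_3^2(1-2w)$ is affine in $r_3^2$ and nonnegative at
$r_3^2=0$ and at $r_3^2=1$. By~\eqref{kappa},
$\sum\varkappa_py_p\ge cg+\frac c{50}(B-4w)\ge cg$.

Now let $g<1$, and let $P=\sum(y_p)_+$. If $P\ge1$, move the negative
$y_p$ towards zero until the sum of the $y_p$ equals $1$. This increases
$\sum\varkappa_py_p$ by at most $(1-g)/3$, and the new value is at least
$c$ by the first case. If $P<1$, then
$$
\sum_p\varkappa_py_p\ge cP-\frac{P-g}3\ge c-\frac{1-g}3,
$$
because $c<\frac13$. This proves~\eqref{scalar}.
\end{proof}

Fix an admissible system, and put $L_i=\Sigma_{ii}^{1/2}=(I-a_ia_i^{\top})^{1/2}$.
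By (A2), there is a centered Gaussian vector $(\xi_1,\ldots,\xi_n)$ with
covariance $\Sigma$. Write $\xi_i=L_iz_i$ with $z_i$ standard Gaussian in
$\R^3$. (If $L_i$ is singular, invert it on its range and add an
independent standard Gaussian along its kernel.) For $0\le\gamma\le1$, let
\beq\label{round}
u_i=\frac{z_i}{|z_i|},\qquad v_i=\gamma a_i+\sqrt{1-\gamma^2}\,L_iu_i.
\eeq
The $3\times4$ matrix $(a_i\ \ L_i)$ has orthonormal rows, since
$a_ia_i^{\top}+L_i^2=I$. It maps the unit vector
$(\gamma,\sqrt{1-\gamma^2}\,u_i)$ to $v_i$. Hence $|v_i|\le1$.

\begin{definition}
The {\em rounded state} with parameter $\gamma$ is the mixture of product
states $\omega^{\gamma}=\E\bigotimes_iD(v_i)$.
\end{definition}

\begin{proposition}\label{prop:round}
For $i\ne j$, the marginal of the rounded state has the form
$$
\omega^\gamma_{ij}=D\big(\gamma a_i,\ \gamma a_j,\
\gamma^2a_ia_j^{\top}+(1-\gamma^2)K_{ij}\big),
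$$
where $\langle M,K_{ij}\rangle\ge f(\langle M,\Sigma_{ij}\rangle)$ for all
$M\in\M$.
\end{proposition}

\begin{proof}
Since $\E u_i=0$, the formula holds with
$K_{ij}=L_i(\E\,u_iu_j^{\top})L_j$. Apply Proposition~\ref{prop:gauss} to
$z_i,z_j$ and the contraction $N=L_iML_j$. We have
$\langle N,\E\,u_iu_j^{\top}\rangle=\langle M,K_{ij}\rangle$ and
$\langle N,\E\,z_iz_j^{\top}\rangle=\langle M,\E\,\xi_i\xi_j^{\top}\rangle
=\langle M,\Sigma_{ij}\rangle$.
\end{proof}

\section{The main estimate: domination of all two-qubit marginals}\label{main}

By (A3), there is a random matching that contains each pair $e$ with
probability $t_e$.

\begin{definition}
Put the state $\rho_e$ on each pair $e$ of this random matching, and the
state $D(a_i)$ on each unmatched qubit $i$. The expectation
$\omega^{\rm m}$ of the resulting dimer state is called the {\em matching
state}.
\end{definition}

For every matching, qubit $i$ has marginal $D(a_i)$, and two qubits not
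matched to each other lie in different tensor factors. Hence
\beq\label{matchmarg}
\omega^{\rm m}_{ij}=t_{ij}\rho_{ij}+(1-t_{ij})D(a_i)\otimes D(a_j)
=D\big(a_i,\ a_j,\ a_ia_j^{\top}+t_{ij}\Sigma_{ij}\big).
\eeq

\begin{theorem}\label{th:dom}
For any admissible system, the mixture of dimer states
$$
\omega=\frac35\,\omega^{\gamma}+\frac25\,\omega^{\rm m},\qquad\gamma=\frac7{30},
$$
satisfies
$$
\omega_{ij}\succeq0.54\,\rho_{ij}+0.001\,I\succeq0.541\,\rho_{ij}
\qquad\text{for all }i\ne j.
$$
In particular, such a mixture exists for the marginals of every $n$-qubit
state.
\end{theorem}

\begin{proof}
The second inequality holds because $\rho_{ij}\preceq I$, and the last
assertion follows from Proposition~\ref{prop:adm}. Since
$\frac35\gamma+\frac25=0.54$, the operator $\omega_{ij}-0.54\,\rho_{ij}$ is
even. By (E), it suffices to prove that for every $M\in\M$,
$$
Z:=4\tr\big(\Phi_M(\omega_{ij}-0.54\,\rho_{ij})\big)\ge0.004,
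\qquad\text{that is,}\quad1500Z\ge6.
$$
Put $x=\langle M,T_{ij}\rangle$, $g=\langle M,\Sigma_{ij}\rangle$, and
$t=t_{ij}$, so that $\langle M,a_ia_j^{\top}\rangle=x-g$.
Proposition~\ref{prop:round} and formulas~\eqref{pairing}
and~\eqref{matchmarg} give
$$
Z\ge0.46-0.54x+\frac35\big(\gamma^2(x-g)+(1-\gamma^2)f(g)\big)
+\frac25(x-g+tg).
$$
As $900\gamma^2=49$, this reads
$$
1500Z\ge690-810x+649(x-g)+851f(g)+600tg.
$$
We have $851c>240$ and $851/3<285$, whence
$851f(g)\ge240g-45(1-g)_+$. Thus
\beq\label{W}
1500Z\ge W:=690-161x+(600t-409)g-45(1-g)_+.
\eeq
Here $0\le t\le1$ and $-1\le x\le1+2t$, by (A3) and
Proposition~\ref{prop:bias}, and $g$ satisfies~\eqref{range}. There are
three cases.

\smallskip
{\it Case 1: $g\le0$.} By~\eqref{range}, we have $x\le1$ and $g\ge-2$.
Hence
$$
W\ge690-161-2\cdot191-3\cdot45=12.
$$

{\it Case 2: $g>0$ and $x\le1$.} The upper bound in~\eqref{range} increases
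with $x$ on $[-1,3]$, so $g\le\frac54$. The function $409g+45(1-g)_+$ is
increasing. Hence
$$
W\ge690-161-409\cdot\tfrac54>17.
$$

{\it Case 3: $g>0$ and $x=1+2s$ with $0<s\le t$.} Then
$$
W\ge529-322s+(600s-409)g-45(1-g)_+,
$$
and~\eqref{range} gives $g\le g_*=(5+6s+s^2)/4$. The right-hand side is
concave in $g$, so it suffices to check the endpoints of $[0,g_*]$. At
$g=0$ it equals $484-322s\ge162$. At $g=g_*>1$ it equals
$$
\frac{71-742s+3191s^2+600s^3}4\ge\frac14\Big(71-\frac{742^2}{4\cdot3191}\Big)
>\frac{71-44}4>6.
$$
In all cases $W\ge6$, as required.
\end{proof}

When all Bloch vectors vanish, the matched pairs can be given maximally
entangled states without changing the one-qubit marginals. This leads to a
better constant.

\begin{proposition}\label{prop:quad}
For an admissible system with all $a_i=0$, there is an explicit mixture
$\omega$ of dimer states with $\omega_e\succeq0.604\,\rho_e$ for all $e$.
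\end{proposition}

\begin{proof}
Now $\rho_e$ is even. Let $F_e$ be its largest eigenvalue, and $\Phi_e$ the
projector onto a corresponding maximally entangled eigenvector. By (A3)
and~\eqref{edmonds}, we may decrease $t_e$ to $(2F_e-1)_+$. Then
\beq\label{top}
\rho_e\preceq\frac{1-t_e}2\,I+t_e\Phi_e.
\eeq
Indeed, this is clear if $F_e\le\frac12$, and otherwise the remaining
eigenvalues are at most $1-F_e=(1-t_e)/2$. Define $\omega'$ as the matching
state with $\Phi_e$ in place of $\rho_e$, so that
$\omega'_e=t_e\Phi_e+(1-t_e)I/4$. Put
$\omega=0.736\,\omega^0+0.264\,\omega'$, where $\omega^0$ is the rounded
state with $\gamma=0$.

Fix $e$ and $M\in\M$, and let $x=\langle M,T_e\rangle\le1+2t_e$.
By~\eqref{top} and the positivity of $\Phi_e$,
$$
4\tr(\Phi_M\omega'_e)-1\ge\max(x-1+t_e,\,-t_e)\ge
h(x):=\begin{cases}\frac32(x-1),&x\ge1,\\[2pt] \frac12(x-1),&x\le1.\end{cases}
$$
Together with Proposition~\ref{prop:round}, this gives
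$$
4\tr\big(\Phi_M(\omega_e-0.604\,\rho_e)\big)\ge
0.396-0.604x+0.736f(x)+0.264h(x).
$$
The right-hand side is affine on $[-1,1]$ and on $[1,3]$. Its values at
$-1$, $1$, and $3$ are $0.736(c+\frac13)$, $0.736c-0.208$, and
$2.208c-0.624$. They are positive, since $c>0.2829$. It remains to apply
(E).
\end{proof}

\section{The approximation algorithm}\label{algorithm}

We assume that the entries of the $H_e$ have rational real and imaginary
parts.

\begin{theorem}\label{th:alg}
There is a classical randomized algorithm that, given a positive $2$-local
Hamiltonian $H$ on qubits and $\delta>0$, runs in time polynomial in the
size of the input and in $\log(1/\delta)$, and outputs a pure dimer state
$\psi$ such that, with probability at least $1-\delta$,
$$
\langle\psi,H\psi\rangle\ge0.54\,\lmax(H).
$$
If all terms $H_e$ are strictly quadratic, then $0.54$ can be replaced by
$0.603$.
\end{theorem}

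\begin{proof}
The algorithm first maximizes the affine function
$V=\sum_e\tr(H_e\rho_e)$ over admissible systems. By
Proposition~\ref{prop:adm}, the maximum is at least $\lmax(H)$. Note also
that the maximally mixed state gives
\beq\label{scale}
\sum_e\tr H_e\le4\lmax(H).
\eeq

The admissible systems form a convex body. Indeed, (A1) is a linear matrix
inequality. By the Schur complement criterion, (A2) is equivalent to
$$
\begin{pmatrix}1&a^{\top}\\ a&T\end{pmatrix}\succeq0,\qquad
a=(a_i),\quad T=(T_{ij}).
$$
By (E), the inequality in (A3) is equivalent to
$D(0,0,T_e)\preceq\frac12(1+t_e)I$. The polytope $\P_n$ has a
polynomial-time separation algorithm \cite{PR}. All coordinates lie in
$[-1,1]$, and the body contains a ball of inverse polynomial radius around
the point with $a_i=0$, $T_e=0$, $t_e=1/(2n)$. Hence, for any fixed
$\varepsilon>0$, the ellipsoid method \cite{GLS} finds in polynomial time a
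rational admissible system with $V\ge(1-\varepsilon)\lmax(H)$. By moving
slightly towards the center of the ball, we can also keep all $|a_i|$
bounded away from $1$. A rational point of $\P_n$ can be written in
polynomial time as a convex combination of polynomially many matchings
\cite{GLS}.

Next, the algorithm samples a dimer state from the mixture in
Theorem~\ref{th:dom}. With probability $3/5$ it uses~\eqref{round} with
$\gamma=7/30$, and with probability $2/5$ it uses a random matching. It
then replaces each tensor factor, independently, by a random eigenvector
chosen with probability equal to the eigenvalue. This gives a random pure
dimer state with mean $\omega$. Since $H_e\succeq0$, its expected energy is
$$
\sum_e\tr(H_e\omega_e)\ge0.541\,V.
$$
By~\eqref{scale}, an error of $\varepsilon$ in the operator norm of each
$\omega_e$ changes this expectation by at most $4\varepsilon\lmax(H)$. So
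polynomial precision suffices in the sampling, and for a small fixed
$\varepsilon$ the expected energy is at least $0.5405\,\lmax(H)$.

The energy of a sample never exceeds $\lmax(H)$. It is therefore at least
$0.54\,\lmax(H)$ with probability at least $0.0005/0.46>10^{-3}$. The
energy of a dimer state is computable in polynomial time, and the
algorithm returns the best of $O(\log(1/\delta))$ independent samples.

If all $H_e$ are strictly quadratic, that is, even, replace all $a_i$ by
zero after the optimization. This changes neither $V$ nor (A3). It
preserves (A1) by (E) and~\eqref{pairing}, and it preserves (A2) because
$T=\Sigma+aa^{\top}$. The same argument now applies with
Proposition~\ref{prop:quad} in place of Theorem~\ref{th:dom}.
\end{proof}

\medskip\noindent{\bf Remark.}
The parameters of the rounding do not depend on the Hamiltonian, which
enters only through the objective function $V$. Thus one mixture $\omega$
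retains the fraction $0.541$ of the energy of a given state for all
positive $2$-local Hamiltonians at once.

\medskip
We do not claim that $0.54$ is optimal. The full conjecture of \cite{PT2},
that the general problem can be approximated exactly as well as Quantum Max
Cut, is not settled here. Another natural question concerns local dimension
$d>2$, where the product-state bound of \cite{GK} is $1/d$. Property (E) is
special to qubits, so passing that bound by the present method would
require a substitute for it.

\end{document}
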